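\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\be}{\mathbb E}
\newcommand{\bn}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\fss}{\mathcal{FS}}
\newcommand{\co}{\mathrm{c}_0}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vw}{\boldsymbol{w}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{problem}[lem]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Bernstein numbers separate closed ideals]{Bernstein numbers
  separate continuum many closed ideals of operators on
  $\ell_p\oplus\ell_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
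\subjclass[2020]{47L20, 47B06}

\begin{abstract}
  We give a short proof of the theorem of Schlumprecht and Zs\'ak that,
  for $1<p<q<\infty$, the space $\cL(\ell_p,\ell_q)$ has a chain of
  continuum many closed ideals which contain the formal inclusion and
  consist of finitely strictly singular operators. Our ideals are
  defined by the rate of decay of Bernstein numbers, and a trace
  inequality for matrices shows that they are distinct.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<q<\infty$. The study of closed ideals in the algebra
$\cL(\ell_p\oplus\ell_q)$ reduces, by \cite[Theorem~5.3.2]{Pi}, to that
of closed ideals in $\cL(\ell_p,\ell_q)$. These are the closed subspaces
that are stable under composition with operators on $\ell_p$ and on
$\ell_q$. Two examples are the closed ideal $\cJ^{I_{p,q}}$ generated by
the formal inclusion $I_{p,q}\colon\ell_p\to\ell_q$, and the ideal $\fss$
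of finitely strictly singular operators. Milman~\cite{Mi} showed that
$\cJ^{I_{p,q}}\subset\fss\neq\cL(\ell_p,\ell_q)$, and Pietsch
\cite[Problem~5.3.3]{Pi} asked whether the number of closed ideals is
infinite. Finitely many new ones were found by Sari, Schlumprecht,
Tomczak-Jaegermann and Troitsky~\cite{SSTT} and by
Schlumprecht~\cite{Sc}. Schlumprecht and Zs\'ak~\cite{SZ} then
constructed a chain of continuum many between $\cJ^{I_{p,q}}$ and $\fss$.
Later Johnson and Schechtman~\cite{JS} proved that $\cL(L_p)$, $p\neq2$,
has $2^{\mathfrak c}$ closed ideals, and Freeman, Schlumprecht and
Zs\'ak~\cite{FSZ} did the same for $\cL(\ell_p,\ell_q)$.

Our purpose is to give a simpler proof of the theorem of Schlumprecht and
Zs\'ak. An operator $S$ is finitely strictly singular when its Bernstein
numbers
\[
  b_k(S)=\sup_{\dim E=k}\ \inf_{x\in E,\ \norm x=1}\norm{Sx}
\]
tend to zero. We grade $\fss$ by the speed of this convergence, and put
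\[
  \cB_\alpha=\overline{\operatorname{span}}\,
  \big\{S:\ b_k(S)=O(k^{-\alpha})\big\}\qquad(\alpha>0).
\]

\begin{mainthm}\label{thm:A}
  Let $1<p<q<\infty$. There is $\theta>0$ such that the closed ideals
  $\cB_\alpha$ of $\cL(\ell_p,\ell_q)$ satisfy
  \[
    \cJ^{I_{p,q}}\subset\cB_\beta\subsetneq\cB_\alpha\subset\fss
    \qquad\text{whenever }0<\alpha<\beta\leq\theta .
  \]
\end{mainthm}

A few more lines recover the second main result of~\cite{SZ}.

\begin{mainthm}\label{thm:B}
  Let $1<p<2<q<\infty$. The closed ideals $\cB_\alpha\cap\cJ^{I_{2,q}}$
  of $\cL(\ell_p,\ell_q)$, where
  $\frac12-\frac1q<\alpha\leq\frac1p-\frac1q$, form a strictly decreasing
  chain between $\cJ^{I_{p,q}}$ and $\cJ^{I_{2,q}}$.
\end{mainthm}

The hard step in both~\cite{SZ} and~\cite{FSZ} is to show that one
operator cannot be approximated by sums of operators that factor through
another. There one counts the large coordinates of the images of test
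vectors under an arbitrary operator, using lower estimates for sums of
basis vectors in direct sums of Rosenthal's spaces. We replace this step
by the fact that the trace of a matrix is bounded by the sum of its
singular values. The estimate for finite strict singularity, which the
theorem requires in any case, then also separates the ideals. We need no
counting argument, no lower fundamental function, no complementation
theorem for Rosenthal's spaces, and no lacunary or inductive choice of
parameters.

Several ingredients are borrowed. Our operators are, up to the choice of
parameters, those of~\cite{SZ} and their adjoints. The use of averaged
diagonal entries as separating functionals is also taken from~\cite{SZ},
as is the use of Milman's lemma to prove that these operators are
finitely strictly singular. In a related spirit, Cai, Huang and
Zhou~\cite{CHZ} bound a normalized trace by an $L_r$-factorization norm
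to obtain a chain of closed ideals in $\cL(L_p)$. What we add is the
comparison of the trace with Bernstein numbers, and the resulting choice
of ideals.

Section~\ref{sec:known} fixes notation and recalls, with proofs, a lemma
of Milman and an inequality of Rosenthal. The trace argument is in
Section~\ref{sec:key}, and both theorems are proved in
Section~\ref{sec:main}. Section~\ref{sec:open} contains two by-products
and two questions.

\section{Definitions and known results}\label{sec:known}

\subsection{Sequence spaces}
Scalars may be real or complex, and dual pairings are bilinear. We write
$p'$ for the conjugate index of $p$, $\norm\cdot_r$ for the norm of
$\ell_r$, and $(e_i)$ for the unit vector basis of $\ell_2^m$. The symbols
$\vee$ and $\wedge$ stand for maximum and minimum.

Given a sequence $x=(x(i))_{i\geq1}$ and $n\geq0$, let
$x_n\in\ell_2^{2^n}$ be the restriction of $x$ to the block
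$2^n\leq i<2^{n+1}$. For $1<p<\infty$ let
$Z_p=\big(\bigoplus_{n\geq0}\ell_2^{2^n}\big)_{\ell_p}$ be the sequence
space with norm $\big(\sum_n\norm{x_n}_2^p\big)^{1/p}$. Then
$Z_2=\ell_2$, $Z_p^*=Z_{p'}$ and
\begin{equation}\label{eq:Zp}
  \norm x_{p\vee2}\leq\norm x_{Z_p}.
\end{equation}
We use the classical theorem of Pe{\l}czy\'nski~\cite{Pe} that $Z_p$ is
isomorphic to $\ell_p$.

\subsection{Operator ideals}
For an operator $T$, we denote by $\cJ^T$ the closed linear span of the
operators in $\cL(X,Y)$ that factor through $T$. As is well known,
$\fss=\{S:b_k(S)\to0\}$ is a closed ideal of $\cL(X,Y)$. Directly from
the definition, $b_k(S)$ decreases with $k$ and
\begin{equation}\label{eq:ideal}
  b_k(ASB)\leq\norm A\,b_k(S)\,\norm B .
\end{equation}
Hence the $\cB_\alpha$ are closed ideals of $\cL(X,Y)$, they decrease as
$\alpha$ increases, and they lie in $\fss$. Isomorphisms of $X$ and $Y$
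preserve them, so we may use $Z_p$ in place of $\ell_p$ when showing that
they are distinct.

\subsection{Flat vectors}
Call $x\in\co$ \emph{$k$-flat} if its first $k$ coordinates vanish and
$\abs{x(i)}=\norm x_\infty$ for at least $k$ indices $i$. The zero vector
is $k$-flat. For a $k$-flat $x$ and $1\leq r<q<\infty$ we have
\begin{equation}\label{eq:flat}
  \norm x_\infty\leq k^{-1/r}\norm x_r,\qquad
  \norm x_q\leq\norm x_\infty^{1-r/q}\norm x_r^{r/q}
  \leq k^{1/q-1/r}\norm x_r .
\end{equation}

\begin{lem}[Milman~\cite{Mi}]\label{lem:milman}
  Let $S\in\cL(X,Y)$ and let $L\colon X\to\co$ be linear. If
  $\norm{Su}\leq\varepsilon\norm u$ whenever $Lu$ is $k$-flat, then
  $b_{2k}(S)\leq\varepsilon$.
\end{lem}

\begin{proof}
  Given a subspace $E$ of dimension $2k$, we need a non-zero $u\in E$
  such that $Lu$ is $k$-flat. We may assume that $L$ is injective on $E$.
  The vectors in $L(E)$ whose first $k$ coordinates vanish then form a
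  space $G$ of dimension at least $k$. Let $x$ be an extreme point of the
  unit ball of $(G,\norm\cdot_\infty)$. If $\abs{x(i)}=1$ for fewer than
  $k$ indices, some non-zero $y\in G$ vanishes at all of them. As
  $x\in\co$, we get $\norm{x\pm ty}_\infty\leq1$ for small $t>0$, a
  contradiction. So $x$ is $k$-flat.
\end{proof}

In particular, \eqref{eq:flat} gives $I_{p,q}\in\cB_{1/p-1/q}$. Thus in
$\cL(\ell_p,\ell_q)$ we have
\begin{equation}\label{eq:between}
  \cJ^{I_{p,q}}\subset\cB_\alpha\subset\fss
  \qquad\text{for }0<\alpha\leq\tfrac1p-\tfrac1q .
\end{equation}

\subsection{Rosenthal's inequality}
The next lemma, and the idea of its proof, come from~\cite{Ro}.

\begin{lem}\label{lem:ros}
  Let $2<q<\infty$, $m\in\bn$ and $0<w\leq1$. There are a
  finite-dimensional $L_q$-space $F$ and operators
  $D\colon\ell_2^m\to F$ and $W\colon F\to\ell_2^m$ such that
  \begin{enumerate}
  \item[(i)] $WD$ is the identity, $\norm W\leq1/w$, and
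    $\norm{W^*e_i}=1$ for all $i$;
  \item[(ii)] $\norm{Da}\leq C\big(\norm a_q+w\norm a_2\big)$ for all
    $a\in\ell_2^m$, where $C$ depends only on $q$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Define $\delta\in(0,1]$ by $\delta^{1/2-1/q}=w$. On a finite
  probability space $\Omega$, take independent symmetric random variables
  $\xi_1,\dots,\xi_m$ with values in $\{-1,0,1\}$ and
  $\be\xi_i^2=\delta$. Put $F=L_q(\Omega)$ and
  \[
    Da=\delta^{-1/q}\sum_{i=1}^m a_i\xi_i,\qquad
    Wf=\delta^{-1/q'}\big(\be f\xi_i\big)_{i=1}^m .
  \]
  The functions $\delta^{-1/2}\xi_i$ are orthonormal. So $WD$ is the
  identity, and Bessel's inequality gives
  $\norm{Wf}_2\leq w^{-1}\norm f_{L_2}\leq w^{-1}\norm f_{L_q}$. Also
  $W^*e_i=\delta^{-1/q'}\xi_i$ has norm one in $L_{q'}$. This proves~(i).

  For (ii), let $t=q/2$, $h=\sum_i\abs{a_i}^2\xi_i^2$ and $H=\be h^t$.
  Khintchine's inequality, applied conditionally on the $\abs{\xi_i}$,
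  gives $\norm{Da}\leq B_q\delta^{-1/q}H^{1/q}$ with $B_q$ depending only
  on $q$. The variable $h_i=h-\abs{a_i}^2\xi_i^2$ is independent of
  $\xi_i$, and $\be h_i^{t-1}\leq\be h^{t-1}\leq H^{1-1/t}$. Therefore
  \begin{align*}
    H=\sum_i\abs{a_i}^2\,\be\big(\xi_i^2h^{t-1}\big)
    &=\delta\sum_i\abs{a_i}^2\,\be\big(\abs{a_i}^2+h_i\big)^{t-1}\\
    &\leq2^{t-1}\delta\big(\norm a_q^q+\norm a_2^2\,H^{1-1/t}\big).
  \end{align*}
  So either $H\leq2^t\delta\norm a_q^q$ or
  $H^{1/t}\leq2^t\delta\norm a_2^2$. In both cases
  $\delta^{-1/q}H^{1/q}\leq2^{t/2}\big(\norm a_q+w\norm a_2\big)$.
\end{proof}

\section{The key lemma}\label{sec:key}

An \emph{$m$-test} for $T\in\cL(X,Y)$ is a pair $(U,V)$ of operators
$U\colon\ell_2^m\to X$ and $V\colon Y\to\ell_2^m$ such that $VTU$ is the
identity and
\[
  \norm{Ue_i}\leq1,\qquad\norm{V^*e_i}\leq1\qquad(1\leq i\leq m).
\]
Its \emph{cost} is $\norm U\norm V$. Note that $(V^*,U^*)$ is then an
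$m$-test for $T^*$ of the same cost.

\begin{lem}\label{lem:key}
  Suppose that $T\in\cL(X,Y)$ has an $m$-test of cost at most $c_m$ for
  each $m$ in an infinite set $M\subset\bn$. Then $T$ is not in the closed
  linear span of the operators $S\in\cL(X,Y)$ for which
  \begin{equation}\label{eq:small}
    \frac{c_m}m\sum_{k=1}^mb_k(S)\to0\qquad(m\to\infty,\ m\in M).
  \end{equation}
  In particular, if $c_m=O(m^\alpha)$ and $0<\alpha<\beta<1$, then
  $T\notin\cB_\beta$.
\end{lem}

\begin{proof}
  For $m\in M$, take such a test $(U,V)$ and put
  \[
    \Phi_m(S)=\frac1m\tr(VSU)=\frac1m\sum_{i=1}^m\ip{SUe_i}{V^*e_i}.
  \]
  Then $\Phi_m(T)=1$ and $\norm{\Phi_m}\leq1$. Let
  $\sigma_1\geq\dots\geq\sigma_m$ be the singular values of the matrix
  $VSU$. This matrix is bounded below by $\sigma_k$ on the span of its
  first $k$ right singular vectors. So
  $\sigma_k\leq b_k(VSU)\leq c_mb_k(S)$ by~\eqref{eq:ideal}, and
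  \begin{equation}\label{eq:trace}
    \abs{\Phi_m(S)}\leq\frac1m\sum_{k=1}^m\sigma_k
    \leq\frac{c_m}m\sum_{k=1}^mb_k(S).
  \end{equation}
  As the $\Phi_m$ are uniformly bounded, $\{S:\Phi_m(S)\to0\}$ is a closed
  subspace. It contains every $S$ satisfying~\eqref{eq:small}, and it does
  not contain $T$. For the last claim, if $b_k(S)=O(k^{-\beta})$, then
  the expression in~\eqref{eq:small} is $O(m^{\alpha-\beta})$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

Let $1<p<q<\infty$ with $q>2$, and let $\vw=(w_k)_{k\geq1}$ be a
non-increasing sequence in $(0,1]$. For $n\geq0$, apply
Lemma~\ref{lem:ros} with $m=2^n$ and $w=w_{2m}$ to obtain $F_n$, $D_n$ and
$W_n$. The space $Y=\big(\bigoplus_nF_n\big)_{\ell_q}$ is isometric to
$\ell_q$. Define
\[
  T=T_{\vw}\colon Z_p\to Y,\qquad Tx=(D_nx_n)_{n\geq0}.
\]
Since $p<q$, Lemma~\ref{lem:ros}(ii) gives
\begin{equation}\label{eq:T}
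  \norm{Tx}\leq C\Big(\norm x_q+
  \norm x_{Z_p}\sup_{n:\,x_n\neq0}w_{2^{n+1}}\Big),
\end{equation}
so $T$ is bounded by~\eqref{eq:Zp}. We set
\[
  s=p\vee2,\qquad
  \gamma=\frac1s\wedge\frac{(p'\wedge2)-1}{p'\vee2},\qquad
  \theta=\gamma\Big(1-\frac sq\Big).
\]
Then $0<\theta\leq\frac1s-\frac1q\leq\frac1p-\frac1q$, and
$\theta=\frac12-\frac1q$ when $p=2$.

\begin{prop}\label{prop:T}
  Put $\varepsilon_k=C(k^{-\theta}+w_k)$.
  \begin{enumerate}
  \item[(i)] For $m=2^n$, both $T$ and $T^*$ have $m$-tests of cost at
    most $1/w_{2m}$.
  \item[(ii)] If $x\in Z_p$ is $k$-flat, then
    $\norm{Tx}\leq\varepsilon_k\norm x$.
  \item[(iii)] If $y\in Y^*$ and $T^*y$ is $k$-flat, then
    $\norm{T^*y}\leq\varepsilon_k\norm y$.
  \end{enumerate}
  Consequently, $b_{2k}(T)\leq\varepsilon_k$ and
  $b_{2k}(T^*)\leq\varepsilon_k$.
\end{prop}

\begin{proof}
  (i) Let $U$ be the inclusion of the $n$th block into $Z_p$, and let $V$
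  be the projection of $Y$ onto $F_n$ followed by $W_n$. By
  Lemma~\ref{lem:ros}(i), the pairs $(U,V)$ and $(V^*,U^*)$ are the
  required tests.

  For the other two parts we observe that
  \begin{equation}\label{eq:obs}
    \norm x_{Z_p}=1,\quad x(1)=\dots=x(k)=0,\quad
    \norm x_\infty\leq k^{-\gamma}
    \quad\Longrightarrow\quad\norm{Tx}\leq\varepsilon_k .
  \end{equation}
  Indeed,
  $\norm x_q\leq\norm x_\infty^{1-s/q}\norm x_s^{s/q}\leq k^{-\theta}$
  by~\eqref{eq:Zp}, and $x_n\neq0$ forces $2^{n+1}>k$. So \eqref{eq:obs}
  follows from~\eqref{eq:T}.

  (ii) A $k$-flat unit vector of $Z_p$ has $\norm x_\infty\leq k^{-1/s}$
  by \eqref{eq:Zp} and~\eqref{eq:flat}, so \eqref{eq:obs} applies.

  (iii) We may assume that $z=T^*y$ has norm one in $Z_{p'}$. Then
  $\norm z_\infty\leq k^{-1/(p'\vee2)}$, again by \eqref{eq:Zp}
  and~\eqref{eq:flat}. The functional $z$ attains its norm at the unit
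  vector $x\in Z_p$ with blocks $x_n=\norm{z_n}_2^{p'-2}\,\overline{z_n}$
  (and $x_n=0$ if $z_n=0$). For $i$ in the $n$th block we have
  $\abs{z(i)}\leq\norm{z_n}_2\leq1$, whence
  $\abs{x(i)}\leq\abs{z(i)}^{(p'\wedge2)-1}$. Thus \eqref{eq:obs} applies
  to $x$, and $\norm{T^*y}=\ip{Tx}{y}\leq\varepsilon_k\norm y$.

  The last assertion is Lemma~\ref{lem:milman}, with $Lx=x$ and
  $Ly=T^*y$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  Suppose first that $q>2$. Given $0<\alpha<\beta\leq\theta$, take
  $w_k=k^{-\alpha}$. By Proposition~\ref{prop:T}, both $T$ and $T^*$ have
  Bernstein numbers $O(k^{-\alpha})$, and both have $m$-tests of cost at
  most $(2m)^\alpha$ whenever $m$ is a power of $2$. So they lie in
  $\cB_\alpha$, but by Lemma~\ref{lem:key} not in $\cB_\beta$. Hence
  $\cB_\beta\subsetneq\cB_\alpha$ holds in $\cL(\ell_p,\ell_q)$ and in
  $\cL(\ell_{q'},\ell_{p'})$.

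  If $q\leq2$, then $p'>2$, and we apply this to the pair $(q',p')$. In
  either case $\theta\leq\frac1p-\frac1q=\frac1{q'}-\frac1{p'}$, so
  \eqref{eq:between} supplies the remaining inclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  The ideals in question contain $I_{p,q}=I_{2,q}I_{p,2}$
  by~\eqref{eq:between}. Put $\eta=\frac12-\frac1q$ and let
  $\eta<\alpha<\beta\leq\frac1p-\frac1q$. Construct $T\colon\ell_2\to Y$
  for the pair $(2,p')$ and the sequence $w_k=k^{\eta-\alpha}$. Here
  $\theta=\frac1p-\frac12\geq\alpha-\eta$, and we identify $Y^*$ with
  $\ell_p$. Let $R=I_{2,q}T^*\in\cJ^{I_{2,q}}$.

  If $T^*y$ is $k$-flat, then \eqref{eq:flat} and
  Proposition~\ref{prop:T}(iii) give
  \[
    \norm{Ry}\leq k^{-\eta}\norm{T^*y}_2\leq2Ck^{-\alpha}\norm y .
  \]
  So $R\in\cB_\alpha$ by Lemma~\ref{lem:milman}. Next, let $m=2^n$ and let
  $(U,V)$ be the test for $T$ from the proof of
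  Proposition~\ref{prop:T}(i). The map $Q\colon\ell_q\to\ell_2^m$,
  $Qx=x_n$, satisfies $QI_{2,q}=U^*$, $\norm{Q^*e_i}=1$ and
  $\norm Q=m^\eta$. Hence $(V^*,Q)$ is an $m$-test for $R$ of cost
  $O(m^\alpha)$, and $R\notin\cB_\beta$ by Lemma~\ref{lem:key}.
\end{proof}

\section{Remarks and open problems}\label{sec:open}

Section~5 of the September 2014 version of~\cite{SZ} asks whether a single
operator generates $\fss$. Letting $\vw$ decay slowly shows that even
countably many do not.

\begin{cor}
  For $1<p<q<\infty$, the closed ideal $\fss$ of $\cL(\ell_p,\ell_q)$ is
  not countably generated.
\end{cor}

\begin{proof}
  Let $S_1,S_2,\ldots\in\fss$ have norm at most one. The numbers
  $a_m=\sum_j2^{-j}\frac1m\sum_{k\leq m}b_k(S_j)$ tend to zero. Choose
  $\vw$ decreasing to zero so slowly that $a_m/w_{2m}\to0$. Take
  $T_{\vw}$ if $q>2$, and otherwise the adjoint of the operator $T_{\vw}$
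  built for $(q',p')$. This operator is finitely strictly singular by
  Proposition~\ref{prop:T}. By Lemma~\ref{lem:key} it is outside the
  closed span of the operators $AS_jB$, all of which
  satisfy~\eqref{eq:small} with $c_m=1/w_{2m}$.
\end{proof}

\begin{rem}
  Combined with the almost disjoint families used in~\cite{JS,FSZ}, our
  estimates also recover the $2^{\mathfrak c}$ closed ideals counted
  in~\cite{FSZ}. Let $q>2$ and $w_k=k^{-\alpha}$ with $0<\alpha<\theta$,
  and recall that $\theta<\frac12$. For $N\subset\{2,4,8,\dots\}$, let
  $T_N\in\fss$ be obtained from $T$ by keeping only the blocks indexed by
  $N$. Let $n\in\{2,4,8,\dots\}$ and $m=2^n$, and let $\Phi_m$ come from
  the test in Proposition~\ref{prop:T}(i).

  If $n\in N$, then $\Phi_m(T_N)=1$. If $n\notin N$, write $T_N=T'+T''$,
  where $T'$ has the blocks of index at most $n/2$ and $T''$ those of
  index at least $2n$. The rank of $T'$ is less than $2\sqrt m$. All
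  weights in $T''$ are at most $m^{-2\alpha}$, so the proof of
  Proposition~\ref{prop:T} bounds $b_{2k}(T'')$ and $b_{2k}((T'')^*)$ by
  $C(k^{-\theta}+m^{-2\alpha})$. Applying \eqref{eq:trace} to the two
  parts separately gives, for fixed $A$ and $B$,
  \[
    \Phi_m(AT_NB)=O\big(m^{\alpha-1/2}+m^{\alpha-\theta}+m^{-\alpha}\big)
    =o(1).
  \]
  Now let $N$ range over a family of $\mathfrak c$ infinite sets with
  pairwise finite intersections. Then no $T_N$ lies in the closed ideal
  generated by the others, so distinct subfamilies generate distinct
  closed ideals inside $\fss$. Adjoints cover the case $q\leq2$.
\end{rem}

We end with two questions about the ideals $\cB_\alpha$ of
$\cL(\ell_p,\ell_q)$ that our argument does not settle.

\begin{problem}
  Is $\cJ^{I_{p,q}}=\cB_{1/p-1/q}$?
\end{problem}

\begin{problem}
  For $0<\alpha<\frac1p-\frac1q$, is $\cB_\alpha$ of the form $\cJ^T$ for
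  some $T\in\cL(\ell_p,\ell_q)$?
\end{problem}

\end{document}
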